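# The Insertion–Query Tradeoff for Range Reporting in External Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-dimensional range reporting with amortized insertion cost $u/B$ and query cost $O(q+K/B)$. Yi proved the tradeoffs $q\log(u/q)=\Omega(\log B)$ and $u\log q=\Omega(\log B)$ for indivisible keys. We prove a cell-probe lower bound that needs no indivisibility, allows randomization and errors, and multiplies Yi's query bound by $\log_B(N/M)$. We also give a deterministic structure that beats buffered B-trees whenever $N$ is superpolynomial in $B$. Under standard assumptions on the parameters, the two results match:
$$q=\Theta\!\left(\frac{\log N}{\log(2+u/\log B)}\right)$$
for every $u$ from the balanced point $u\approx q$ up to a fixed power of $B$. In particular, the optimal value of $\max(u,q)$ is $\Theta(\log N/\log(2+\log_BN))$.

## 1. Introduction

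### 1.1 Model

We maintain at most $N$ distinct $w$-bit keys under insertions. A query $[x,y]$ must report the stored keys in that interval. Logarithms are binary, and $[n]=\{1,\dots,n\}$.

The disk consists of cells (blocks) of $Bw$ bits, initially zero, with $O(w)$-bit addresses. There is a cache of $Mw$ bits. A *probe*, or I/O, reads one cell and may overwrite it.

Our lower bound is in the cell-probe model. An operation may compute arbitrarily and use unlimited workspace, but only the cache and the disk persist between operations. A randomized structure is a distribution over deterministic ones.

For $u,q\ge1$, a **$(u,q)$-structure** has the following guarantee. Take any fixed sequence of at most $N$ insertions and $Q$ queries, whose correct answers have total size $K$. Then the expected number of probes is at most
$$uN/B+q\,(Q+K/B),$$
and each query is answered correctly with probability at least $2/3$. Thus queries, as well as insertions, may be amortized.

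### 1.2 Previous results

**Upper bounds.** For $2\le\ell\le B$, buffered B-trees and LSM-trees with fractional cascading achieve
$$u=O(\ell\log_\ell N),\qquad q=O(\log_\ell N); \tag{1}$$
see [1, 4, 13, 18]. These have been the best bounds known for range reporting in the buffered regime.

**Lower bounds.**

- Yi [18] assumed $N\ge2MB^2$ and worked in the dynamic indexability model, where keys are indivisible. He proved $q\log(u/q)=\Omega(\log B)$ for $q=O(\log B)$, and $u\log q=\Omega(\log B)$ for all $q$. These bounds do not grow with $N$.
- Brodal and Fagerberg [4] proved $q=\Omega(\log(N/M)/\log(u\log^2N))$ in a comparison model, for $u=O(B/\log^3N)$ and $N\ge M^2$.
- Iacono and Pătraşcu [8], improving on Verbin and Zhang [16], proved the cell-probe bound $q=\Omega(\log N/\log(2+u))$. It holds for $B\ge\log N$, $M\le N^{1-\varepsilon}$ and $u\le(1-\varepsilon)B$, and already for membership queries.

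Recent bounds of Wang, Lu and Chen [17] concern a restricted merge-stack model and do not apply to general structures.

Iacono and Pătraşcu record a conjecture of Yi that the buffered B-tree bounds are optimal. They refute it for dictionaries, and raise the question of whether range reporting can also be improved.

### 1.3 New results

**Theorem 1 (lower bound).** Let $2\le B\le M\le N/2$ and $w\ge3\lceil\log N\rceil$. Put $\beta=\min(B,N/M)$ and
$$C=\begin{cases}\max(1,\lfloor\log_B(N/M)\rfloor)&\text{if }u,w\le B^{1/10},\\ 1&\text{otherwise.}\end{cases}$$
There is a constant $c>0$ such that every $(u,q)$-structure satisfies
$$q=\Omega\!\left(\frac{C\log\beta}{\log(2+u/\log\beta)}\right), \tag{2}$$
$$q=\Omega\big(C\,u\,\beta^{c/u}\big)\qquad\text{if }u\le\log\beta. \tag{3}$$
With $C=1$, both bounds also hold in Yi's dynamic indexability model, where $q$ is the access overhead.

When $u,w\le B^{1/10}$, the numerator of (2) is $\Theta(\log(N/M))$. The case $C=1$ already contains Yi's theorem. It sharpens his second branch to $u\log(2+q/u)=\Omega(\log\beta)$ and does not need $N\ge2MB^2$.

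**Theorem 2 (upper bound).** Let $B\ge w$ and $M\ge B^2$, and put $\Lambda=w/\log(2+w/\log B)$. There is a deterministic structure in the ordinary I/O model with amortized insertion cost $O(\Lambda/B)$ and worst-case query cost $O(\Lambda+K/B)$.

**Theorem 3 (tight tradeoff).** Fix $\varepsilon>0$. Suppose that $3\lceil\log N\rceil\le w=O(\log N)$, $B\ge w^{10}$ and $B^2\le M\le N^{1-\varepsilon}$. Put $\tau=\log N/\log(2+\log_BN)$.

1. The least achievable value of $\max(u,q)$ is $\Theta(\tau)$.
2. There is a constant $c'$ such that, for $c'\tau\le u\le B^{1/10}$, the least achievable $q$ is $\Theta(\log N/\log(2+u/\log B))$.

For $B^{1/10}\le u\le B/2$, this expression is $\Theta(\log_BN)$, and the lower bound is already known [8, 16].

So the classical point $u,q=O(\log N)$ is optimal exactly when $N=B^{O(1)}$. The table shows the query cost at $u=\Theta(\log N)$.

| $\log B$ | Previous cell-probe lower bound | Previous upper bound | This paper |
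|---|---|---|---|
| $\Theta(\log N)$ | $\log N/\log\log N$ | $\log N$ | $\Theta(\log N)$ |
| $\log N/\log\log N$ | $\log N/\log\log N$ | $\log N$ | $\Theta(\log N/\log\log\log N)$ |
| $\sqrt{\log N}$ | $\log N/\log\log N$ | $\log N$ | $\Theta(\log N/\log\log N)$ |

### 1.4 Techniques and credit

The hard input nests Yi's round-robin workload inside itself $C$ times, on random subsets of the groups. The analysis uses chronograms [7], the charging of a probe to the previous probe of the same cell [14, 15], and a rectangle argument from asymmetric communication [12]. As in [6], it matters that an address is much shorter than a cell. Lemma 5 is the step that makes the $C$ nested bounds add.

The data structure uses stepped merging [9], fractional cascading [3, 5], lists of extreme keys as in priority search trees [11], and short surrogates for keys in the spirit of [8]. Its new ingredient is the copying rule of Section 4.2.

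## 2. A counting lemma

Let $\mu(s,s')\ge0$ be weights on the pairs $1\le s<s'\le k$. For a nonempty integer interval $J$ and $\max J<t\le k$, write
$$\mu(J,t)=\sum_{s\in J}\ \sum_{\max J<s'\le t}\mu(s,s').$$

**Lemma 4.** Let the total weight be $\lambda k$. Let $p(J,t)\ge0$ be numbers such that, for at least $k/4$ values of $t\in(k/2,k]$,
$$p(J,t)\ge\frac12-\frac{\mu(J,t)}{|J|}\qquad\text{for all intervals }J\subseteq[t-1].$$
Let $\Delta\ge2$ and $D\ge1$ be integers with $\Delta^D\le k/2$. For each of the two quantities
$$\frac D8-\frac{3\lambda}{\Delta-1}\qquad\text{and}\qquad(\Delta-1)\Big(\frac D8-3\lambda\Big),$$
there are families $\mathcal J_t$ of disjoint intervals in $[t-1]$ such that $\frac1k\sum_t\sum_{J\in\mathcal J_t}p(J,t)$ is at least that quantity.

*Proof.* We use only the values of $t$ in the hypothesis. Let $d$ range over $1,\Delta,\dots,\Delta^{D-1}$. For every $e\ge1$,
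$$\sum_{d:\ e<\Delta d}\frac{\min(e,d)}d\le3. \tag{4}$$
Indeed, at most one term has $d\le e$, and the others form a geometric series with sum at most 2.

For the first bound, take the intervals $(t-\Delta d,\,t-d]$, of size $(\Delta-1)d$. A pair $(s,s')$ of length $e=s'-s$ contributes to $\mu(J,t)$ only if $e<\Delta d$ and $s\le t-d<s'\le t$. For fixed $d$, this allows at most $\min(e,d)$ values of $t$. By (4), the terms $\mu(J,t)/|J|$ sum to at most $3\lambda k/(\Delta-1)$. The terms $1/2$ sum to at least $Dk/8$.

For the second bound, take the intervals $(t-(i+1)d,\,t-id]$ for $1\le i<\Delta$, of size $d$. A pair contributes only if $e<\Delta d$ and $s\le t-id<\min(s',s+d)$. For fixed $d$ and $i$, this again allows at most $\min(e,d)$ values of $t$. The two sums are now at most $3(\Delta-1)\lambda k$ and at least $(\Delta-1)Dk/8$. ∎

## 3. Proof of Theorem 1

We may assume that $\beta$ exceeds any required constant. Otherwise $C$ is also bounded, and the claims follow from $q\ge1$. Put
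$$k=\lfloor\beta^{1/3}\rfloor,\qquad G_1=\Big\lfloor\frac N{Ck^C}\Big\rfloor,\qquad G_j=G_1k^{j-1}.$$
If $C>1$, then $\beta=B$ and $C\le w\le B^{1/10}\le k$. Hence in all cases
$$Ck^{C+1}\le N/M,\qquad G_1\ge kM,\qquad kC^2\le B,\qquad N\le2Ck^CG_1. \tag{5}$$
We take $c\le1/6$. Both claimed bounds are then $O(Ck)$, so we may also assume $q\le Ck$.

### 3.1 The hard distribution

A key has three fields of $\lfloor w/3\rfloor$ bits each: a *group*, a *timestamp* and a *payload*, in this order. Each group is therefore an interval of the key space.

A *call of rank $j$* receives a list of $G_j$ distinct groups and consists of $k$ *slots*. A slot does the following.

1. It inserts one key into every group on the list. The timestamp is the global serial number of the slot. The payload is fresh and uniformly random.
2. If $j>1$, it splits the list into $G_{j-1}$ consecutive buckets of $k$ groups and draws a uniform $Y\in[k]^{G_{j-1}}$. It then runs a call of rank $j-1$ on the list whose $a$-th entry is the $Y_a$-th group of bucket $a$.
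3. If $j=1$, it makes $z=\lceil uN/(Bqk^C)\rceil$ queries. Each asks for the whole group at an independent uniform position of the list.

The input is a single call of rank $C$. There are $k^{C-j}$ calls of rank $j$. In total there are $Ck^CG_1\le N$ insertions and $Q=zk^C$ queries. By (5) and $q\le Ck$, the number rounded up in $z$ is at least 1. Thus $uN/B\le qQ\le2uN/B$.

Each query has expected output size at most $B$. To see this, let $g$ be its group, which belongs to the lists of the $C$ calls enclosing the query. Any other call lies at some depth $d\ge1$ below its lowest ancestor that encloses the query. Its list contains $g$ with probability $k^{-d}$, and there are at most $k^d$ such calls for each ancestor and each $d$. So the expected number of calls whose list contains $g$ is at most $C^2$. Each of them inserts $k$ keys into $g$, and $kC^2\le B$.

The expected total number $T$ of probes therefore satisfies
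$$T\le uN/B+2qQ\le\min(5uN/B,\ 3qQ). \tag{6}$$

Choose one of the $Q$ queries uniformly and independently of everything else, and call it *the query*. Its expected cost is at most $3q$. We use the following notation.

- $v_j$ is the call of rank $j$ that encloses the query. It is uniform among the calls of rank $j$.
- $t_j$ is the slot of $v_j$ that encloses the query. The $t_j$ are independent and uniform in $[k]$.
- $Y^j$, for $j>1$, is the vector drawn in that slot.
- $a_j\in[G_j]$ is the position of the queried group in the list of $v_j$.

Identifying $[G_j]$ with $[G_{j-1}]\times[k]$, we have $a_j=(a_{j-1},Y^j_{a_{j-1}})$.

### 3.2 Addresses reveal little about the query

For $j>1$, *cut $j$* is the moment just before $Y^j$ is drawn. *Cut 1* is the moment just before $a_1$ is drawn.

Let $P_j$ consist of the structure's random coins, the indices $t_C,\dots,t_j$, and all input choices made before cut $j$. For $j=1$, it also includes the index of the query within its slot. Let $\sigma_j$ be the sequence of addresses probed from cut $j$ until the query starts. Put $U_j=(P_j,\sigma_j)$.

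Let $\delta_j$ be the total variation distance between $(U_j,a_j)$ and $(U_j,a)$, where $a$ is uniform in $[G_j]$ and independent of $U_j$.

**Lemma 5.** $\delta_j\le1/80$ for all $j$.

*Proof.* Clearly $\delta_1=0$. Let $j>1$, so that $u,w,C\le B^{1/10}$, and put $m=G_{j-1}$.

Both $U_j$ and $Y^j$ are functions of $U_{j-1}$, because $P_{j-1}$ determines the execution up to cut $j-1$. Hence
$$(U_j,a_j)=(U_j,\,a_{j-1},\,Y^j_{a_{j-1}})$$
is within distance $\delta_{j-1}$ of $(U_j,a,Y^j_a)$, where $a\in[m]$ is uniform and independent.

All probes in $\sigma_j$ occur inside $v_{j-1}$. By (5) and (6),
$$\mathbb E|\sigma_j|\le T/k^{C-j+1}\le10uCkm/B.$$
The coordinates of $Y^j$ are independent of each other and of $P_j$. Since $m\ge B$,
$$\frac1m\sum_aI(Y^j_a;U_j)\le\frac{I(Y^j;U_j)}m\le\frac{H(\sigma_j)}m=O\!\left(\frac{wuCk}B\right)=O(B^{-11/30}).$$
By Pinsker's inequality and concavity of the square root, replacing $Y_a^j$ by an independent uniform element of $[k]$ changes the distribution by $O(B^{-11/60})$. Thus $\delta_j\le\delta_{j-1}+O(B^{-11/60})$. Summing over at most $B^{1/10}$ ranks gives $\delta_j=O(B^{-1/12})$. ∎

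Since $t_j$ is part of $U_j$, the distance $\delta_j$ is the average over $t$ of the corresponding distance conditioned on $t_j=t$. Call $t$ *good for $j$* if this conditional distance is at most $1/20$. By Markov's inequality, at most $k/4$ values are not good. So at least $k/4$ values $t>k/2$ are good.

### 3.3 The query must probe cells of many ages

A probe is an *$(s,s')$-arc* of a call $v$ if it occurs during slot $s'$ of $v$, and the previous probe of the same cell occurred during slot $s<s'$ of $v$. Here a slot includes its recursive calls. Each probe is an arc of at most one call.

Let $\nu_j(s,s')$ be the expected number of $(s,s')$-arcs of $v_j$ in the complete execution. Conditioning on $t_j$ does not change this expectation.

For an interval $J\subseteq[t-1]$, the query *hits $J$* if it probes a cell whose last probe before the query occurred during the slots $J$ of $v_j$. Let $p_j(J,t)$ be the probability of this event, given $t_j=t$.

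**Lemma 6.** There is a constant $\kappa\ge1$ such that, whenever $t$ is good for $j$,
$$p_j(J,t)\ge\frac12-\frac{\kappa B\,\nu_j(J,t)}{G_j|J|}.$$

*Proof.* Condition on $t_j=t$ throughout. Put $G=G_j$ and $n=|J|\lfloor w/3\rfloor$. We split the randomness into three independent parts.

- $X=(X_1,\dots,X_G)$, where $X_a$ consists of the $n$ payload bits that $v_j$ inserts into its $a$-th group in step 1 of the slots $J$.
- $P$, which is $P_j$ with $X$ omitted.
- $W$, which consists of the input choices from cut $j$ through the choice of $a_1$, together with the remaining indices that locate the query.

Selections and queries are recorded as list positions. In particular, $W$ determines $a_j$.

Let $\sigma$ be the sequence of addresses probed from the end of $J$ until the query starts. Define a record $Z$ with two parts:

- the cache at the end of $J$;
- for each cell that was probed during $J$ and occurs in $\sigma$, its address and its contents at the end of $J$.

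The first probe after $J$ of each listed cell is an arc from $J$ into $(\max J,t]$. Hence
$$H(Z)=O\big(Mw+Bw\,\nu_j(J,t)\big). \tag{7}$$
Put $\Pi=(P,Z,\sigma)$. This is a function of $U_j$.

*The replay.* Given $(P,Z,W)$, start with the disk as it was before $J$, which $P$ determines. Overwrite the cells listed in $Z$, and load the cache from $Z$. Then run all operations from the end of $J$ through the query. These operations are determined by $P$ and $W$.

Fix $P$. We claim that $(Z,\sigma)=(Z_0,\sigma_0)$ if and only if both of the following hold.

1. The record formed from the true execution through $J$, using $\sigma_0$ in place of $\sigma$, equals $Z_0$.
2. The replay from $(P,Z_0,W)$ has address sequence $\sigma_0$ before the query.

Under condition 1, the replay and the true execution start with the same cache and agree on every cell in $\sigma_0$. So if either has address sequence $\sigma_0$, then by induction on the probes they coincide until the query starts. This proves both directions.

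Condition 1 depends only on $X$, and condition 2 only on $W$. Therefore **$X$ and $W$ are independent given $\Pi$**. Moreover, $\sigma$ is a function of $(P,Z,W)$, so
$$I(X;\Pi)\le I(X;P,W,Z)=I(X;Z\mid P,W)\le H(Z). \tag{8}$$

*Guessing a payload.* When the query starts, the replay and the true execution differ only in cells last probed during $J$. Suppose that the query is answered correctly and does not hit $J$. Then the replay gives the same answer, and the timestamps identify $X_{a_j}$ within it.

Let $f_a(\Pi)=\max_x\Pr[X_a=x\mid\Pi]$. The index $a_j$ and the replay's output are functions of $(\Pi,W)$. Using conditional independence, and then the goodness of $t$, we get
$$\Pr[\text{correct and no hit}]\le\mathbb E f_{a_j}(\Pi)\le\frac1G\sum_a\mathbb Ef_a(\Pi)+\frac1{20}.$$
Fano's inequality gives $H(X_a\mid\Pi)\le1+n(1-\mathbb Ef_a(\Pi))$. Summing over $a$ and using $H(X)=Gn$ yields
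$$\frac1G\sum_a\mathbb Ef_a(\Pi)\le\frac1n+\frac{I(X;\Pi)}{Gn}.$$
The query is correct with probability at least $2/3$. By (7) and (8),
$$p_j(J,t)\ge\frac23-\frac1{20}-\frac1n-O\!\left(\frac MG\right)-O\!\left(\frac{B\nu_j(J,t)}{G|J|}\right).$$
Finally, $M/G\le1/k$, and both $k$ and $n$ exceed any required constant. ∎

### 3.4 Summing over the ranks

Apply Lemma 4 to rank $j$ with $\mu_j=\kappa B\nu_j/G_j$. Let $T_j$ be the expected total number of arcs of all calls of rank $j$. Then
$$\lambda_j=\frac{\kappa BT_j}{k^{C-j}\cdot kG_j}=\frac{\kappa BT_j}{k^CG_1}.$$
Since $\sum_jT_j\le T$, (5) and (6) give $\sum_j\lambda_j\le10\kappa uC$.

Intervals of different ranks are disjoint in time. Indeed, those of rank $j$ precede slot $t_j$ of $v_j$, and those of lower rank lie inside that slot. So distinct hits require distinct probes of the query.

Put $\gamma=30\kappa$. For all integers $\Delta\ge2$ and $D\ge1$ with $\Delta^D\le k/2$, we obtain
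$$\frac{3q}C\ge\frac D8-\frac{\gamma u}{\Delta-1},\qquad\frac{3q}C\ge(\Delta-1)\Big(\frac D8-\gamma u\Big). \tag{9}$$
Write $x=\log\beta$, and note that $\log(k/2)\ge x/4$.

*Proof of (2).* Take $\Delta=\lceil A(2+u/x)^2\rceil$ for a large constant $A$, and $D=\lfloor\log(k/2)/\log\Delta\rfloor$.

Suppose $D\ge1$. Then $D\ge x/(8\log\Delta)$. Since $(\Delta-1)/\log\Delta\ge\sqrt\Delta/2$, a large enough $A$ ensures $\gamma u/(\Delta-1)\le D/16$. The first inequality in (9) now gives (2).

If $C>1$, then $\Delta=O(B^{1/5})\le k/2$, so $D\ge1$. If $C=1$ and $D=0$, then $\log\Delta>x/4$, and (2) asserts only that $q=\Omega(1)$.

*Proof of (3).* Take $D=\lceil16\gamma u\rceil$ and $y=(k/2)^{1/D}\ge\beta^{1/(4D)}$.

If $y\ge2$, take $\Delta=\lfloor y\rfloor$. Then $\Delta-1\ge y/3$, and the second inequality in (9) gives $q=\Omega(Cuy)$. If $y<2$, then (2) and $u\le x$ give $q=\Omega(Cx)=\Omega(Cuy)$.

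### 3.5 The indexability model

In Yi's model, a block is a set of at most $B$ stored keys, and memory holds at most $M$ keys. At most $uN/B$ blocks are created during $N$ insertions, where a modified block counts as new. Every range of at most $B$ keys must be covered by memory and at most $q$ blocks. Updates may read for free, so this model needs its own argument.

Use the insertions of Section 3.1 with $C=1$, followed by arbitrary insertions up to $N$. For each key, list the slot in which it was inserted, and then all later slots in which a block containing it was created. Call consecutive entries of such a list an arc. There are at most $uN$ arcs. Let $\mu(s,s')$ be the number of $(s,s')$-arcs divided by $G_1$. Then $\lambda\le2u$.

At the end of slot $t$, fix a cover for each group. Let $p(J,t)$ be the fraction of groups whose cover includes a block created during $J$. In every other group, each of the $|J|$ keys inserted during $J$ is in memory or has an arc from $J$ into $(\max J,t]$. Hence
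$$1-p(J,t)\le M/G_1+\mu(J,t)/|J|.$$
A cover meets at most $q$ disjoint intervals. Lemma 4 therefore gives (9) with $C=1$, and the same choices of parameters apply. This completes the proof of Theorem 1. ∎

For structures that only merge whole components, tradeoffs of this shape go back to [2, 10].

## 4. Proof of Theorem 2

Let $b=\lceil\log B\rceil$. If $w/b$ is below a sufficiently large constant, use (1) with $\ell=2$. Otherwise put
$$F=\lfloor(w/b)^{1/7}\rfloor,\quad d=F^3b,\quad r=\lceil w/d\rceil,\quad h=\lceil d/\log F\rceil,\quad n_i=BF^{i+1}.$$
These parameters satisfy
$$F\le B^{1/7},\qquad w/d\ge F^4,\qquad h\ge F^2b,\qquad rh=O(\Lambda),\qquad 2^dB\le n_h\le2^{O(d)}.$$

We view a key as a string of $r$ digits of $d$ bits, the last possibly shorter. The structure is a trie on these digits. An insertion will cost $O(h/B)$ per trie node. Apart from output costs, a query will cost $O(h)$ per node, except at one node where it may cost $O(rh)$.

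### 4.1 Nodes and runs

A node corresponds to a prefix of fewer than $r$ digits and receives only keys with that prefix. Within a node, the *digit* of a key means its next digit after the prefix. New keys are collected in the cache and passed to the root $B$ at a time.

Each node stores the following.

- A *log* of all keys it has ever received. The unprocessed suffix of the log is the *inbox*.
- Levels $0,\dots,h-1$, each with at most $F-1$ sorted *runs*.
- Level $h$, with at most one run.

The records in a run are keys and *child markers*, sorted by digit and then by key. The keys of a run that share a digit form a *piece*.

Whenever the inbox has at least $n_0$ keys, we take $n_0$ of them and perform a *carry*.

1. Let $i<h$ be the lowest level with fewer than $F-1$ runs. If there is none, let $i=h$.
2. Merge the new keys with all runs below level $i$. If $i=h$, also merge in the old run of level $h$.
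3. Remove every piece with at least $B$ keys, and pass it to the child for its digit. If this creates the child, leave a marker with that digit in place of the piece.
4. Store the result as a new run of level $i$. All lower levels are now empty.

Children process their inboxes afterwards, using a stack of pending nodes on disk.

Every stored piece has fewer than $B$ keys, and each child has exactly one marker in its parent. A run of level $i<h$ has at most $n_0+\sum_{i'<i}(F-1)n_{i'}=n_i$ records. A run of level $h$ has at most $2^dB\le n_h$ records. A carry to level $i$ occurs at most once per $n_i$ received keys.

### 4.2 The copying rule

A digit may have about $Fh$ pieces in a node, which is too many to read separately. We copy some pieces into one merged list per level. The rule must leave few pieces uncopied, while copying each key only rarely.

For a level $i$ and a digit $c$, define
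$$\theta_i(c)=\max\big\lfloor s'F^{\,1-2(i'-i)}\big\rfloor.$$
The maximum is over all pieces with digit $c$ on levels $i'$ with $i\le i'<h$, and $s'$ is the size of the piece. An empty maximum is 0. Equivalently, $\theta_h=0$ and
$$\theta_i(c)=\max\Big(F\cdot(\text{largest size of a piece with digit $c$ on level }i),\ \big\lfloor\theta_{i+1}(c)/F^2\big\rfloor\Big). \tag{10}$$

When a run is created on level $i$, its piece with digit $c$ and size $s$ is declared **copied** if $s\le\theta_i(c)$. Here $\theta_i$ is evaluated just before the carry. Otherwise the piece is **direct**.

**Lemma 7.** At any time, each digit has $O(h)$ direct pieces in a node.

*Proof.* Give a piece of size $s$ on level $i$ the weight $sF^{-2i}$. Consider two direct pieces with the same digit, both below level $h$. Let the newer have parameters $(s,i)$ and the older $(s',i')$.

A carry empties all lower levels, so $i'\ge i$. The older piece was present when the newer one was declared direct. Hence $s>s'F^{1-2(i'-i)}$, which says that the newer weight exceeds $F$ times the older weight.

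All weights lie in $[F^{-2h},B)$. So there are at most $2h+b+1$ such pieces, and at most one more on level $h$. ∎

**Lemma 8.** During its stay in a node, a key belongs to a copied piece on at most $2Fb$ levels.

*Proof.* The key moves through increasing levels, and its piece never shrinks. Suppose its piece is copied on level $i$ and has size $s$. Then there is a witness piece with the same digit, on some level $i'\ge i$, of size
$$s'\ge sF^{2m-3},\qquad\text{where }m=i'-i+1.$$
It follows that
$$s+s'\ge s\,2^{m/F}. \tag{11}$$
For $m=1$, this uses $1+1/F\ge2^{1/F}$. For $m\ge2$, it uses $F^{2m-3}\ge2^{m/2}$.

The first subsequent carry to a level above $i'$ merges the key's piece with the witness, unless the key has already left for a child. So on any later level above $i'$, the key's piece has size at least $s+s'$.

Now cover the levels on which the key is copied greedily: take the first uncovered such level $i$, and add its interval $[i,i']$. Piece sizes stay below $B$, so by (11) all intervals except the last have total length at most $Fb$. The last also has length at most $Fb$, since $2^{m/F}\le1+s'/s\le B$. ∎

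### 4.3 Auxiliary structures

Each run has a static B-tree. In addition, each level $i$ has three structures.

**Side list.** $S_i$ is the sorted union of the copied pieces on level $i$. A separate array holds the first key of each block of $S_i$.

**Extreme lists.** Two sorted lists hold the $FB$ smallest and the $FB$ largest records on the level, or all records if there are fewer.

**Directory.** This is a packed list of entries, sorted by digit. It has an entry for:

- digit 0;
- each digit that has a piece on level $i$ or satisfies $\theta_i(c)>0$;
- the first digit of each block of directory $i+1$, if $i<h$.

The entry for $c$ stores $\theta_i(c)$, the positions and lengths of the direct pieces of $c$ on level $i$, and the position and length of the segment of $c$ in $S_i$. For $i<h$, it also points to the last block of directory $i+1$ whose first digit is at most $c$.

**Lemma 9.** Directory $i$ occupies $O(F^i)$ blocks.

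*Proof.* Positions are local to the node and take $O(d)$ bits. An entry therefore takes $O(Fd)$ bits, and a block holds $\Omega(BF^3)$ entries.

If $\theta_i(c)>0$, then some level $i'\ge i$ has a piece with digit $c$ and size at least $F^{2(i'-i)-1}$. The number of such digits is at most
$$\sum_{i'\ge i}\frac{Fn_{i'}}{F^{2(i'-i)-1}}\le2F^2n_i.$$
Level $i$ itself has at most $Fn_i$ pieces. If $e_i$ is the number of blocks in directory $i$, and $e_{h+1}=0$, then
$$e_i\le1+O\!\left(\frac{F^2n_i+e_{i+1}}{BF^3}\right).$$
Downward induction gives $e_i=O(F^i)$. ∎

Each node owns a region of addresses determined by its prefix. It can thus be located, and tested for existence, in $O(1)$ I/Os. All addresses have $O(w)$ bits.

### 4.4 Insertion cost

Consider a carry to level $i$. Merging level by level, with $F$-way merges, takes $O(n_i/B)$ I/Os and $O(FB)\le M$ words of memory. The same I/O bound covers building the B-tree and updating the extreme lists. It also covers passing pieces to children, because each such piece has at least $B$ keys.

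We classify the new pieces by scanning the new run alongside the old directory $i$. We then merge the copied pieces into $S_i$.

Finally we rebuild directories $i,i-1,\dots,0$, using (10). Directory $i$ is built by a simultaneous scan of its old version, the new run, $S_i$ and directory $i+1$. The lower levels are empty, so each lower directory is built from the one above it. Higher directories are unaffected.

By Lemma 9, the whole carry costs
$$O\big((n_i+|S_i|)/B\big).$$

The first term amounts to $O(1/B)$ per received key per level, and hence $O(h/B)$ per key.

We charge the second term to the keys of $S_i$. Fewer than $F$ carries end on a level $i<h$ before that level is emptied, and $S_h$ is always empty. By Lemma 8, each key is charged $O(F^2b/B)=O(h/B)$ in total.

Initializing a node costs $O(h)$, which we charge to its first $B$ keys. A key visits at most $r$ nodes. The amortized insertion cost is therefore $O(rh/B)=O(\Lambda/B)$.

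### 4.5 Query cost

The runs of a node support the following three searches. In each, $K'$ is the number of records returned.

**(a) Keys in $[x,y]$ with a given digit $c$, in $O(h+K'/B)$ I/Os.**

Scan directory 0, and find the last entry whose digit is at most $c$. Its pointer gives the block of directory 1 that contains the last entry with digit at most $c$. This is because the first digit of every block of directory 1 appears in directory 0. Continuing in this way, we locate $c$ in all directories in $O(h)$ I/Os.

Read all direct pieces of $c$. Each has fewer than $B$ keys, so by Lemma 7 this costs $O(h)$.

On each level, the segment of $c$ in $S_i$ spans $O(F)$ blocks. The first keys of these blocks can be read in $O(1)$ I/Os. We then read only the blocks that can meet $[x,y]$.

**(b) All records with digit greater than $c$, or all with digit less than $c$, in $O(h+K'/B)$ I/Os.**

On each level, test the innermost record of the appropriate extreme list. If that record does not qualify, or if the list holds the whole level, scan the list from its outer end.

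Otherwise the level contributes at least $FB$ records. We scan each of its runs from the appropriate end, and the output pays for the $O(F)$ overhead.

**(c) All records with digit strictly between $c$ and $c'$, in $O(rh+K'/B)$ I/Os.**

Search every run separately. There are $O(Fh)$ runs, and their B-trees have height $O(d/b)=O(F^3)$. The overhead is $O(F^4h)=O(rh)$.

**The full query.** To answer $[x,y]$, first inspect the keys still in the cache. Then visit the at most $2r$ existing nodes whose prefix is a prefix of $x$ or of $y$.

In each visited node, scan the inbox in $O(F)$ I/Os. Use (a) for the at most two digits that continue $x$ or $y$. Call any other digit *interior* if all possible keys with that digit lie in $[x,y]$. The remaining digits contribute nothing. Interior digits are handled as follows.

- Above the node where $x$ and $y$ diverge, there are none.
- At that node, use (c).
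- Below that node, they form a one-sided range, so use (b).

For every marker found with an interior digit, output the entire log of the corresponding child. This log has at least $B$ keys, all in $[x,y]$, so the output pays for reading it.

For correctness, note that each key outside the cache resides in the inbox or the runs of exactly one node. If a key in $[x,y]$ resides in a visited node, it is reported there. Otherwise its trie path leaves the visited nodes through a unique interior digit, and it is reported from that child's log. So each key in the range is reported exactly once.

Search (c) is used at most once. The total cost is $O(rh+K/B)=O(\Lambda+K/B)$. ∎

*Space.* The structure uses a sparse address space, but it writes only $O(N\Lambda/B)$ blocks. Hashing the addresses stores it in that much space, with the time bounds holding in expectation.

## 5. Proof of Theorem 3

The hypotheses give $\log\beta=\Theta(\log B)$, $\log(N/M)=\Theta(\log N)$ and $\Lambda=\Theta(\tau)$. For every $u\le B^{1/10}$, (2) becomes
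$$q=\Omega\!\left(\frac{\log N}{\log(2+u/\log B)}\right). \tag{12}$$

*Part 1.* If $u\le\tau$, then $u\le\log N\le B^{1/10}$, and (12) gives $q=\Omega(\tau)$. Theorem 2 achieves $u,q=O(\tau)$.

*Part 2.* It remains to match (12). Put $\rho=u/\log B$, and let $A$ be a large constant.

If $\rho\le A(\log_BN)^2$, then $\tau=O(\log N/\log(2+\rho))$, so Theorem 2 suffices.

Otherwise $u/\log N=\rho/\log_BN\ge\sqrt{A\rho}$. Use (1) with $\ell=\lfloor\sqrt\rho\rfloor$. Its insertion parameter is $O(\sqrt\rho\log N)$, which is at most $u$ for large $A$. Its query parameter is $O(\log N/\log\rho)$. ∎

## 6. What remains open

The lower bounds also apply to structures that support deletions, but the new upper bound is proved only for insertions. We do not know whether it can be achieved in linear space. For $u=o(\tau)$, we do not claim that Theorem 1 is tight in general.
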